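\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T2A,T1]{fontenc}
\usepackage[bookmarks=false]{hyperref}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\D}{\mathalpha}{cyrillic}{196}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\A}{\mathscr A}
\newcommand{\Sint}{\mathcal S}

\begin{document}

\title[Marked point processes of excesses: a short proof]
{A Short Proof of the Convergence of Marked Point Processes of Excesses}
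\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a stationary stochastic process, such as an observable evaluated along the
orbits of a dynamical system, and the point process in which each cluster of exceedances
of a high threshold is marked by its size, its total excess or its peak. Freitas, Freitas
and Magalh\~aes showed that this process converges to a compound Poisson process under two
dependence conditions adapted to dynamics and a condition on long clusters. We give a
short and self-contained proof of their theorem. We let the Laplace transform evolve one
unit of time at a time and show that it satisfies a linear recursion, up to errors whose
sum is small. No blocks are used, the error bound is explicit, and the condition on long
clusters turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

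Extreme observations along the orbits of a chaotic system correspond to visits to small
regions of the phase space. When such a region surrounds a repelling periodic point, one
visit is likely to be followed quickly by others, and the extreme observations come in
clusters. On the appropriate time scale the clusters arrive as a Poisson process, so that
the natural limit is a compound Poisson process, with one atom for each cluster.

The mass given to a cluster depends on what one wishes to measure. Given a stationary
process $X_0,X_1,\ldots$ and a high threshold $u$, we may count the times at which
$X_j>u$, which gives the Rare Events Point Process (REPP). To measure damage, we may
instead add up the excesses $(X_j-u)_+$, which gives the Area Over Threshold (AOT)
process, or keep only the largest excess of each cluster, which gives the Peaks Over
Threshold (POT) process.

In the classical setting, compound Poisson limits were obtained for the REPP in
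\cite{HHL88} and for the POT process in \cite{L91}, under a mixing condition that is
poorly suited to deterministic systems. For dynamical systems, the REPP at periodic points
was studied in \cite{HV09} for cylinders and in \cite{FFT13} for balls. Building on the
latter, Freitas, Freitas and Magalh\~aes \cite[Theorem~2.1]{FFM18} proved convergence for
all three processes, and for general monotone marks, with a formula for the multiplicity
distribution. They assume a long range condition $\D_p(u_n)^*$, which decorrelates a
single rare event from the distant future, a short range condition $\D'_p(u_n)^*$, and a
condition $U\!LC_p(u_n)$ on the lengths of the clusters.

The proof in \cite[Section~4]{FFM18} cuts time into blocks separated by gaps. The
distribution function of the mass of a block is estimated through a chain of auxiliary
events, the estimates are transferred to joint Laplace transforms by a multidimensional
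integration by parts, and the blocks are then split off by induction. The non-stationary
version in \cite{FFMV20} follows the same scheme, and the cluster point processes of
\cite{FFT20} are also built on blocks. Other routes to compound Poisson limits use the
Stein--Chen method \cite{GHV21}, spectral perturbation \cite{AFGV23} or compactness
arguments \cite{Z22}, under different hypotheses.

In this paper we prove the theorem of \cite{FFM18} directly, and without assuming
$U\!LC_p(u_n)$ (Theorem~\ref{thm:convergence}). Let $Z_i$ be the exponential of minus the
weighted mass observed from time $i$ onwards. Outside a few exceptional clusters we have
the exact identity
\[
Z_{i+1}-Z_i=w_i\,Z_{i+r},
\]
where $r$ is a large time lag and $w_i$ is an average of the indicators of the rare events
that appear in $\D_p(u_n)^*$. That condition allows us to factorise the expectation of the
right hand side. Hence $\E Z_i\approx(1-\E w_i)\,\E Z_{i+1}$, and iterating gives the
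compound Poisson Laplace transform. The $w_i$ add up to at most $1$ over any cluster,
however long, so to bound the error we only have to count the exceptional clusters. This
is why no assumption on their lengths is needed.

The argument draws on earlier ideas. The closest in spirit is the Poisson approximation
theorem of Chazottes and Collet \cite[Theorem~2.1]{CC13}, which telescopes over single
time steps and uses only decorrelation from the future. It does not allow clustering, and
its compound Poisson extension in \cite{HV20} works with block sums. A one-step recursion
for the probability of having no visit appears in \cite{HSV99}. Comparing a functional of
a cluster with its value after deleting the first observation is a standard way of
describing the law of a cluster; see \cite{Y00,S03}. The rare events just mentioned and
the formula for the multiplicity distribution are those of \cite{FFM18}. What we add is
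the identity above, which uses these differences to drive the recursion, and the count of
the clusters on which it fails.

\section{The setting and statement of results}
\label{sec:setting}

Let $X_0,X_1,\ldots$ be a stationary process. The main example is
$X_j=\varphi\circ f^j$, where $f$ preserves a probability measure $\p$ and $\varphi$ is an
observable. We consider real thresholds $(u_n)_{n\in\N}$ such that
\begin{equation}
\label{eq:un}
n\,\p(X_0>u_n)\to\tau\in(0,\infty),
\end{equation}
and we set $v_n:=1/\p(X_0>u_n)$. The $X_j$ may take the values $\pm\infty$, but $+\infty$
has probability zero by \eqref{eq:un} and we disregard it. We write $\N=\{1,2,\ldots\}$
and $\N_0=\N\cup\{0\}$.

\subsection{Random measures and weak convergence}

Let $\Sint$ be the family of bounded intervals $[a,b)\subset[0,\infty)$.

\begin{definition}
Let $\theta>0$ and let $\pi$ be a distribution function (d.f.) on $[0,\infty)$. The
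\emph{compound Poisson process} with intensity $\theta$ and multiplicity d.f.\ $\pi$ is
the random measure $A=\sum_i D_i\delta_{T_i}$, where the $T_i$ are the points of a Poisson
process of rate $\theta$ on $[0,\infty)$ and the $D_i$ are i.i.d.\ with d.f.\ $\pi$,
independent of the $T_i$.
\end{definition}

Put $\phi(y):=\E\,\e^{-yD_1}$. For disjoint $I_1,\ldots,I_\varsigma\in\Sint$ and
$y_1,\ldots,y_\varsigma\geq0$ we have
\begin{equation}
\label{eq:Laplace-CP}
\E\Big(\e^{-\sum_{\ell}y_\ell A(I_\ell)}\Big)
=\prod_{\ell=1}^\varsigma\e^{-\theta|I_\ell|(1-\phi(y_\ell))}.
\end{equation}
We say that non-negative random set functions $B_n$ on $\Sint$ \emph{converge in
distribution} to $A$ if the vector $(B_n(I_1),\ldots,B_n(I_\varsigma))$ converges in
distribution to $(A(I_1),\ldots,A(I_\varsigma))$ for every finite family of disjoint
intervals in $\Sint$. By the continuity theorem for Laplace transforms, it suffices that
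$\E\,\e^{-\sum_\ell y_\ell B_n(I_\ell)}$ converges to \eqref{eq:Laplace-CP} for all such
families and all $y_\ell\geq0$. When the $B_n$ are random Radon measures, this notion is
equivalent to weak convergence for the vague topology, by \cite[Theorem~4.2]{K86} and the
fact that $A$ has no fixed atoms.

\subsection{Marked point processes of rare events}

Fix $u\in\R$ and $p\in\N_0$. A time $i\in\N_0$ is an \emph{exceedance} if $X_i>u$. We
split the set of exceedances wherever two consecutive ones are more than $p$ apart, and
call the resulting sets \emph{clusters}. A cluster may be infinite, and for $p=0$ all
clusters are singletons. The event that $i$ is the last element of a cluster is
\[
Q_{p,i}(u):=\{X_i>u,\ X_{i+1}\leq u,\ldots,X_{i+p}\leq u\}.
\]

A \emph{mark function} $m_u$ assigns measurably a non-negative number to each finite
string of observations, in such a way that:
\begin{enumerate}
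\item the empty string has mark $0$;
\item extending a string on either side does not decrease its mark;
\item the mark does not change if all the added observations are at most $u$.
\end{enumerate}
The three main examples give to the string $(X_i,\ldots,X_j)$ the mark
\begin{equation}
\label{eq:marks}
\begin{cases}
\sum_{k=i}^j(X_k-u)_+ & \text{in the AOT case},\\
\max_{i\leq k\leq j}(X_k-u)_+ & \text{in the POT case},\\
\sum_{k=i}^j\I_{\{X_k>u\}} & \text{in the REPP case}.
\end{cases}
\end{equation}
For a finite set $F\subset\N_0$ we write $m_u(F)$ for the mark of
$(X_{\min F},\ldots,X_{\max F})$, with $m_u(\emptyset)=0$. Thus $m_u(F)$ is non-decreasing
in $F$. For a bounded interval $I$, let
\begin{equation}
\label{eq:Au}
\A_u(I):=\sum_{C\text{ cluster}}m_u(C\cap I).
\end{equation}
Note that $\A_u(I)$ is a function of the string $(X_i)_{i\in I\cap\N_0}$ alone.

\begin{definition}
The \emph{marked rare events point process} (MREPP) is given by $A_n(I):=\A_{u_n}(v_nI)$,
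for $I\in\Sint$.
\end{definition}

\begin{remark}
In the AOT and REPP cases $A_n$ is a random measure. In the POT case it fails to be
additive when a cluster is cut by an endpoint, but this does not affect the limit. Indeed,
consider the random measure
$\tilde A_n:=\sum_{C\text{ finite}}m_{u_n}(C)\,\delta_{(\max C)/v_n}$. For any mark
function, $\tilde A_n(I)=A_n(I)$ unless some cluster has elements on both sides of an
endpoint of $v_nI$. In that case one of the first $p$ integers at or after that endpoint
is an exceedance, so $\p(\tilde A_n(I)\neq A_n(I))\leq2p/v_n\to0$. Hence
Theorem~\ref{thm:convergence} also gives weak convergence of the random measures
$a_n\tilde A_n$.
\end{remark}

The dependence conditions involve the mark of what remains of a cluster at time $i$:
\[
M_i:=\begin{cases}
m_u(C\cap[i,\infty)) & \text{if $i$ belongs to a finite cluster $C$},\\
\infty & \text{if $i$ belongs to an infinite cluster},\\
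0 & \text{if $X_i\leq u$}.
\end{cases}
\]
For $x\geq0$, let
\[
R_{p,i}(u,x):=\{M_i>x,\ M_{i+1}\leq x,\ldots,M_{i+p}\leq x\}\subset\{X_i>u\}.
\]
For $t\in\N$, we measure long range and short range dependence by
\begin{align*}
\gamma_p(u,t)&:=\sup_{x,\,G}\big|\p(R_{p,0}(u,x)\cap G)-\p(R_{p,0}(u,x))\,\p(G)\big|,\\
\eta_p(u,t)&:=\sum_{j=p+1}^{t-1}\p\big(Q_{p,0}(u)\cap\{X_j>u\}\big).
\end{align*}
The supremum is over $x\geq0$ and events $G=\bigcap_k\{\A_u(I_k)\leq x_k\}$, where the
$I_k\in\Sint$ are finitely many disjoint intervals contained in $[t,\infty)$ and
$x_k\geq0$. Clearly $\gamma_p(u,t)$ is non-increasing in $t$.

\begin{condition}[$\D_p(u_n)^*$]
There are $t_n\in\N$ with $t_n=o(n)$ and $n\,\gamma_p(u_n,t_n)\to0$.
\end{condition}

\begin{condition}[$\D'_p(u_n)^*$]
With $t_n$ as above, there are $k_n\to\infty$ with $k_nt_n=o(n)$ and
$n\,\eta_p(u_n,\lfloor n/k_n\rfloor)\to0$.
\end{condition}

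\begin{condition}[Multiplicity limit]
There are $\theta\in(0,1]$, numbers $a_n>0$ and a d.f.\ $\pi$ on $[0,\infty)$ such that
\begin{equation}
\label{eq:multiplicity}
\lim_{n\to\infty}v_n\,\p\big(R_{p,0}(u_n,x/a_n)\big)=\theta(1-\pi(x))
\quad\text{for all }x\geq0.
\end{equation}
\end{condition}

\begin{remark}
These are the objects and conditions of \cite{FFM18}. There, $Q_{p,i}(u)$ is written
$Q^0_{p,i}(u)$, the event $\{M_i>x\}$ is written $U_{p,i}(u,x)$, and $\D_p(u_n)^*$ is
phrased with an upper bound $\gamma(n,t)$ for $\gamma_p(u_n,t)$. The quantity $\A_u(I)$ is
defined there by cutting $I$ just after each time $i$ at which $Q_{p,i}(u)$ occurs and
adding the marks of the pieces. The exceedances in a piece, if there are any, form one of
the sets $C\cap I$, so by properties (1) and (3) this agrees with \eqref{eq:Au}.
\end{remark}

We can now state the theorem.

\begin{theorem}
\label{thm:convergence}
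Let $X_0,X_1,\ldots$ be stationary and let $(u_n)_{n\in\N}$ satisfy \eqref{eq:un}.
Consider any of the marks in \eqref{eq:marks}, or any other mark function. Assume that
$\D_p(u_n)^*$, $\D'_p(u_n)^*$ and \eqref{eq:multiplicity} hold for some $p\in\N_0$. Then
$a_nA_n$ converges in distribution to the compound Poisson process with intensity $\theta$
and multiplicity d.f.\ $\pi$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.1]{FFM18} and the extension to general marks stated right
after it. That theorem has two further hypotheses, which we do not use: $U\!LC_p(u_n)$,
and $v_n\p(Q_{p,0}(u_n))\to\theta$, which identifies $\theta$ as the Extremal Index. In
particular, the verification of $U\!LC_p(u_n)$ can be omitted from the applications to
dynamical systems in \cite[Section~3]{FFM18}.
\end{remark}

The theorem follows from an estimate at a fixed threshold. For $y>0$, let
\[
c_u(y):=\int_0^\infty y\e^{-yx}\,\p(R_{p,0}(u,x))\,dx\leq\p(X_0>u).
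\]

\begin{proposition}
\label{prop:estimate}
Let $u\in\R$, $p\in\N_0$, $r\in\N$ and $\mu:=\p(X_0>u)$. Let
$J_1,\ldots,J_\varsigma\subset\N_0$ be disjoint intervals of integers, with
$N_1,\ldots,N_\varsigma\in\N$ elements, and let $y_1,\ldots,y_\varsigma>0$. Then
\[
\bigg|\E\Big(\e^{-\sum_\ell y_\ell\A_u(J_\ell)}\Big)
-\prod_{\ell=1}^\varsigma\big(1-c_u(y_\ell)\big)^{N_\ell}\bigg|
\leq\sum_{\ell=1}^\varsigma\big(2p\mu+N_\ell\,\varepsilon\big),
\]
where $\varepsilon:=\gamma_p(u,r)+2\eta_p(u,r)+r\mu^2+2p\mu/r$.
\end{proposition}

\section{Convergence of the marked point processes}
\label{sec:proof}

We first prove Proposition~\ref{prop:estimate}. We keep its notation, drop the subscript
$u$, and identify an interval with the set of integers it contains. Number the intervals
$J_\ell=[\alpha_\ell,\beta_\ell)$ from left to right and define
\[
Z_i:=\exp\Big(-\sum_{k=1}^\varsigma y_k\,\A\big(J_k\cap[i,\infty)\big)\Big),
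\qquad i\in\N_0.
\]
By \eqref{eq:Au}, for $i\leq j$ we have
\begin{equation}
\label{eq:Z}
0\leq Z_i\leq Z_j\leq1,\qquad\text{and $Z_i=Z_j$ if $[i,j)$ contains no exceedance.}
\end{equation}
In the next three lemmas we fix $\ell$ and write $J=[\alpha,\beta)$, $N$, $y$ and $c$ for
$J_\ell$, $N_\ell$, $y_\ell$ and $c_u(y_\ell)$. Let
\[
w_i:=\int_0^\infty y\e^{-yx}\,\I_{R_{p,i}(u,x)}\,dx,\qquad\text{so that }\E w_i=c\leq\mu.
\]
We start by observing that these weights telescope along each cluster.

\begin{lemma}
\label{lem:weights}
If $i$ belongs to a finite cluster $C$, then
\[
w_i=\e^{-y\,m(C\cap[i+1,\infty))}-\e^{-y\,m(C\cap[i,\infty))}.
\]
Otherwise $w_i=0$. In particular, $\sum_{i\in C}w_i\leq1$ for every cluster $C$.
\end{lemma}

\begin{proof}
If $X_i\leq u$, then no $R_{p,i}(u,x)$ occurs. Suppose that $i$ belongs to a cluster $C$.
The exceedances in $(i,i+p]$ belong to $C$ and include the next element of $C$, if there
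is one. If $C$ is infinite, then $M_j=\infty$ at that element $j$, and again no
$R_{p,i}(u,x)$ occurs. If $C$ is finite, then, by monotonicity of $m$, the event
$R_{p,i}(u,x)$ occurs exactly when
\[
m(C\cap[i+1,\infty))\leq x<m(C\cap[i,\infty)).
\]
Integrating in $x$ gives the formula, and summing over $i\in C$ gives $1-\e^{-y\,m(C)}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{lem:increments}
Let $d_i:=Z_{i+1}-Z_i-w_iZ_{i+r}$. Then
\[
\sum_{i\in J}\E|d_i|\leq2\big(p\mu+Np\mu/r+N\eta_p(u,r)\big).
\]
\end{lemma}

\begin{proof}
If $X_i\leq u$, then $Z_{i+1}=Z_i$ and $w_i=0$, so $d_i=0$. We group the remaining terms
by clusters. Call a cluster $C$ that meets $J$ \emph{bad} if at least one of the following
holds:
\begin{itemize}
\item[(a)] $C$ meets $[\beta,\infty)$;
\item[(b)] two elements of $C\cap J$ are at least $r$ apart;
\item[(c)] $\max C\in J$ and there is an exceedance in $(\max C,\max C+r)$.
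\end{itemize}

Suppose that $C$ is not bad and let $i\in C\cap J$. Since (a) fails, $C$ has a last
element $h$, which lies in $J$. The exceedances in $[i,h]$ are the elements of
$C\cap[i,\infty)$, and they all lie in $J$. So, by \eqref{eq:Au},
\[
Z_j=\e^{-y\,m(C\cap[j,\infty))}\,Z_{h+1}\qquad\text{for }j=i,\,i+1,
\]
and Lemma~\ref{lem:weights} gives $Z_{i+1}-Z_i=w_iZ_{h+1}$. Since (b) fails,
$h+1\leq i+r$. Since (c) fails and $i\leq h$, there is no exceedance in $[h+1,i+r)$. Hence
$Z_{h+1}=Z_{i+r}$, that is, $d_i=0$.

A bad cluster $C$ contributes at most $2$, because by \eqref{eq:Z} and
Lemma~\ref{lem:weights},
\[
\sum_{i\in C\cap J}|d_i|\leq\sum_{i\in J}(Z_{i+1}-Z_i)+\sum_{i\in C}w_i\leq2.
\]

It remains to bound the expected number of bad clusters of each type. There is at most one
of type (a), and it has an element in $[\beta,\beta+p)$, which has probability at most
$p\mu$. There are none of type (b) if $p=0$. Otherwise, each of them contains at least
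$r/p$ of the exceedances in $J$, so their expected number is at most $N\mu p/r$. For a
cluster of type (c), with last element $h\in J$, the event
$Q_{p,h}(u)\cap\{X_{h+j}>u\}$ occurs for some $p<j<r$. By stationarity, the expected
number of these clusters is at most $N\eta_p(u,r)$.
\end{proof}

Now we bring in the long range dependence.

\begin{lemma}
\label{lem:mixing}
For every $i\in J$ we have
$\big|\E(w_iZ_{i+r})-c\,\E Z_{i+1}\big|\leq\gamma_p(u,r)+r\mu^2$.
\end{lemma}

\begin{proof}
By definition, $w_i$ is an average, with respect to a probability density, of the
indicators of the events $R_{p,i}(u,x)$. Since
$\e^{-y_ks}=\int_0^\infty y_k\e^{-y_kx_k}\I_{\{s\leq x_k\}}\,dx_k$ for $s\geq0$, the
variable $Z_{i+r}$ is likewise an average of the indicators of the events
$\bigcap_k\{\A(J_k\cap[i+r,\infty))\leq x_k\}$. By stationarity, the covariance of an
indicator of the first kind with one of the second kind is at most $\gamma_p(u,r)$ in
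absolute value. Fubini's theorem then gives
\[
\big|\E(w_iZ_{i+r})-c\,\E Z_{i+r}\big|\leq\gamma_p(u,r).
\]
Finally, $0\leq\E Z_{i+r}-\E Z_{i+1}\leq r\mu$ by \eqref{eq:Z}, and $c\leq\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
Let $z_i:=\E Z_i$. For $i\in J=J_\ell$ we have
\[
z_i-(1-c)z_{i+1}=-\E d_i-\big(\E(w_iZ_{i+r})-c\,z_{i+1}\big).
\]
As $0\leq c\leq1$, Lemmas~\ref{lem:increments} and~\ref{lem:mixing} give
\[
\big|z_\alpha-(1-c)^Nz_\beta\big|
=\Big|\sum_{i\in J}(1-c)^{i-\alpha}\big(z_i-(1-c)z_{i+1}\big)\Big|
\leq2p\mu+N\varepsilon.
\]
Now $z_{\alpha_1}$ is the Laplace transform to be estimated,
$z_{\beta_\ell}=z_{\alpha_{\ell+1}}$ for $\ell<\varsigma$, and $z_{\beta_\varsigma}=1$.
Applying the last inequality for $\ell=1,\ldots,\varsigma$ in turn proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Fix disjoint non-empty $I_1,\ldots,I_\varsigma\in\Sint$ and $y_1,\ldots,y_\varsigma>0$
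(intervals with $y_\ell=0$ can be dropped). For large $n$, apply
Proposition~\ref{prop:estimate} with $u=u_n$, $J_\ell=v_nI_\ell\cap\N_0$,
$r=r_n:=\lfloor n/k_n\rfloor$ and $a_ny_\ell$ in place of $y_\ell$. By \eqref{eq:un},
$\mu=1/v_n=O(1/n)$ and $N_\ell\sim v_n|I_\ell|=O(n)$. The assumptions on $k_n$ give
$r_n=o(n)$ and $r_n/t_n\to\infty$, so that $r_n\to\infty$ and eventually $r_n\geq t_n$.
The error is therefore
\[
O\Big(\frac pn+n\,\gamma_p(u_n,t_n)+n\,\eta_p(u_n,r_n)+\frac{r_n}n+\frac p{r_n}\Big),
\]
which tends to $0$ by $\D_p(u_n)^*$ and $\D'_p(u_n)^*$.

Since $v_n\p(R_{p,0}(u_n,x))\leq1$, a change of variables, \eqref{eq:multiplicity} and
dominated convergence give, for $y>0$,
\begin{align*}
v_n\,c_{u_n}(a_ny)&=\int_0^\infty y\e^{-yx}\,v_n\,\p\big(R_{p,0}(u_n,x/a_n)\big)\,dx\\
&\longrightarrow\theta\int_0^\infty y\e^{-yx}(1-\pi(x))\,dx=\theta(1-\phi(y)).
\end{align*}
Hence $(1-c_{u_n}(a_ny_\ell))^{N_\ell}\to\e^{-\theta|I_\ell|(1-\phi(y_\ell))}$ for each
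$\ell$, and $\E\,\e^{-\sum_\ell y_\ell a_nA_n(I_\ell)}$ converges to
\eqref{eq:Laplace-CP}, as required.
\end{proof}

\end{document}
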